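\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Tm}{T_{\max}}
\newcommand{\io}{\int_\Omega}
\allowdisplaybreaks

\title{A short proof of boundedness in a chemotaxis system with nonlinear diffusion and singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Neumann problem for
\[
u_t=\nabla\cdot\big((u+a)^{m-1}\nabla u\big)-\chi\nabla\cdot\Big(u\frac{\nabla v}{v^k}\Big),
\qquad v_t=\Delta v-v+u
\]
in a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, with $a,\chi,k>0$. We show that classical solutions are global and bounded whenever
\[
m>1+\frac{(1-k)_+(n-2)}{n}.
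\]
This contains all four cases of a recent theorem of Minh Le, removes its convexity assumption, and covers the parameter ranges left open there. The proof treats all $n$ and $k$ at once. It uses a single functional, which involves no derivatives of the solution.
\end{abstract}

\noindent{\small\textbf{\textit{Mathematics Subject Classification:}} 35B45, 35K55, 35K59, 92C17}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge 2$, be a bounded domain with smooth boundary, and let $a,\chi,k>0$ and $m>1$. The subject of this paper is the system
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot\big(D(u)\nabla u\big)-\chi\nabla\cdot\Big(u\dfrac{\nabla v}{v^k}\Big)&\text{in }\Omega\times(0,\infty),\\[6pt]
v_t=\Delta v-v+u&\text{in }\Omega\times(0,\infty),
\end{cases}
\qquad D(s):=(s+a)^{m-1},
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0\qquad\text{on }\partial\Omega\times(0,\infty)
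\end{equation}
and initial data $(u,v)(\cdot,0)=(u_0,v_0)$ satisfying
\begin{equation}\label{ic}
u_0\in C^0(\bar\Omega),\quad u_0\ge0,\quad \io u_0>0,\qquad
v_0\in W^{1,\infty}(\Omega),\quad v_0>0\ \text{ in }\bar\Omega .
\end{equation}

This is a model of Keller--Segel type \cite{KS70,KS71}. Cells of density $u$ secrete a signal of concentration $v$ and climb its gradient. They diffuse faster where they are crowded, and they respond less to the signal where it is abundant.

For linear diffusion and constant sensitivity ($m=1$, $k=0$), planar solutions of small mass are bounded \cite{NSY}, while for $n\ge3$ blow-up can occur at any mass \cite{W13}. For logarithmic sensitivity ($m=k=1$), solutions are global \cite{W11} and bounded \cite{Fujie} if $\chi<\sqrt{2/n}$; see \cite{Lankeit,LeNA} for improvements of this bound.

For nonlinear diffusion and $k=0$, the exponent $m=2-\frac2n$ separates boundedness \cite{TW12} from blow-up \cite{CS}. For $k>0$ and an elliptic signal equation, Wang, Ding and Li \cite{WDL} proved boundedness when
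\begin{equation}\label{cond}
m>1+\frac{(1-k)_+(n-2)}{n}.
\end{equation}
Fully parabolic quasilinear systems with singular sensitivity were studied in \cite{Ding,JY,RZ}. The work closest to ours is that of Le \cite[Theorem 1.1]{Le}, who proved boundedness for \eqref{sys} in the four cases listed in Table~\ref{tab}, assuming $\Omega$ convex when $n\ge3$. We give a short proof of that theorem, which yields the whole range \eqref{cond}.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary. Let $a,\chi,k>0$, and assume \eqref{ic} and \eqref{cond}. Then \eqref{sys}--\eqref{ic} has a unique global classical solution
\[
u,v\in C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))
\]
that is positive in $\bar\Omega\times(0,\infty)$. This solution satisfies
\[
\sup_{t>0}\Big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\Big\}<\infty .
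\]
\end{theorem}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|l|}
\hline
Case & Range of $n$ and $k$ & Condition in \cite{Le} & Condition \eqref{cond}\\
\hline
(A) & $n=2$, $k>0$ & $m>1$ & $m>1$\\
(B) & $n\ge3$, $0<k<\frac12$ & $m>1+\frac{(1-k)(n-2)}n$ & $m>1+\frac{(1-k)(n-2)}n$\\
(C) & $n\ge3$, $\frac12\le k<1$ & $m>\frac{3n-2}{2n}$ & $m>1+\frac{(1-k)(n-2)}n$\\
(D) & $n\ge3$, $k\ge1$ & $m>\max\{1,\frac{3n-2}{2n+2}\}$ & $m>1$\\
\hline
\end{tabular}
\caption{The hypotheses of \cite[Theorem 1.1]{Le} and of Theorem~\ref{main}.}\label{tab}
\end{table}

\begin{remark}
Each of the conditions (A)--(D) implies \eqref{cond}; for (C), note that $\frac{3n-2}{2n}=1+\frac{n-2}{2n}$. Hence Theorem~\ref{main} contains \cite[Theorem 1.1]{Le}. It also covers the two ranges listed as open in \cite[Table 1]{Le}, namely the rest of \eqref{cond} for $k\in(\frac12,1)$, $n\ge3$, and for $k\ge1$, $n\ge5$.
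\end{remark}

\begin{remark}
We make no claim that \eqref{cond} is sharp. The assumption $k>0$ is essential to our argument.
\end{remark}

\textbf{Challenges and main ideas.}
Testing the first equation with a power of $u$ leaves a weighted integral of $|\nabla v|^2$. In \cite{Le} this integral is controlled by coupling with functionals of $\nabla v$ that depend on the case. Their evolution requires weighted Hessian inequalities, a treatment of boundary terms, and Gagliardo--Nirenberg interpolation. We need none of these.

Put $z=\phi(v)$, where $\phi'(s)=\chi s^{-k}$, and let $\psi'(s)=D(s)/s$. The first equation of \eqref{sys} then reads $u_t=\nabla\cdot(u\nabla P)$ with $P=\psi(u)-z$. We test it with $e^P$; that is, we differentiate
\[
E(t)=\io f(u)\,e^{-z},\qquad f'=e^{\psi}.
\]
With this choice the leading gradient terms cancel. Where $u$ is large, what remains has relative size $1/D(u)$, and the concavity of $\phi$ absorbs it once $D(u)\gtrsim v^{1-k}$. A constant added to $f$ takes care of smaller values of $u$. Finally, signal production damps $E$ wherever $u>v$. The outcome is the first of the two estimates
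\begin{equation}\label{loop}
\sup_{t\le T}\|u\|_{L^q}\lesssim 1+\sup_{t\le T}\|v\|_{L^\infty}^{\beta},
\qquad
\sup_{t\le T}\|v\|_{L^\infty}\lesssim 1+\sup_{t\le T}\|u\|_{L^q}^{\theta},
\end{equation}
where
\begin{equation}\label{beta}
\beta:=\max\Big\{1,\frac{1-k}{m-1}\Big\}.
\end{equation}
The second estimate follows from mass conservation and heat smoothing, for any $\theta\in(\frac{n-2}{n},1)$ and large $q$. Condition \eqref{cond} says exactly that one can arrange $\beta\theta<1$.

Weighted integrals of this product form are a known tool for linear diffusion; see \cite{W10b,W11,Tao,MY}. Indeed, for $m=k=1$ the main part of $E$ is a multiple of $\io u^2v^{-\chi}$, one of Winkler's functionals in \cite{W11}. The test function $e^P$ is the quasilinear analogue of the substitution $ue^{-\phi(v)}$ familiar from \cite{FT,CPZ}. What we add is the choice $f'=e^\psi$ for nonlinear diffusion, normalized at a level tied to $\sup v$, and its use to prove the first estimate in \eqref{loop}.

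Section~\ref{S2} quotes two standard tools. Section~\ref{S3} contains the local theory and the second estimate in \eqref{loop}. The first estimate is proved in Section~\ref{S4}, and Theorem~\ref{main} in Section~\ref{S5}. No result of \cite{Le} is used.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $(e^{t\Delta})_{t\ge0}$ for the Neumann heat semigroup, which preserves order and constants. The estimates \eqref{h1} and \eqref{h2} below are from \cite[Lemma 1.3]{W10a}; see also \cite[Lemma 2.1]{CL}. The bound \eqref{h3} holds because the Neumann heat kernel at time $1$ is continuous and positive on $\bar\Omega\times\bar\Omega$.

\begin{lemma}\label{heat}
For $r\in[1,\infty]$ there are $C,c>0$ such that, for all $t>0$ and all $w$ for which the right-hand sides are finite,
\begin{gather}
\|e^{t\Delta}w\|_\infty\le C\big(1+t^{-\frac n{2r}}\big)\|w\|_r,\label{h1}\\
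\|\nabla e^{t\Delta}w\|_\infty\le C\big(1+t^{-\frac12-\frac n{2r}}\big)\|w\|_r,
\qquad \|\nabla e^{t\Delta}w\|_\infty\le C\|\nabla w\|_\infty,\label{h2}\\
e^{t\Delta}w\ge c\io w\qquad\text{if }w\ge0\text{ and }t\ge1.\label{h3}
\end{gather}
\end{lemma}

The second tool is the Moser--Alikakos iteration, in the following special case of \cite[Lemma A.1]{TW12}.

\begin{lemma}\label{moser}
Let $T\in(0,\infty]$, and let $F\in C^0((0,T);C^1(\bar\Omega;\mathbb R^n))$ satisfy $F\cdot\nu=0$ on $\partial\Omega$. Let $0\le u\in C^0(\bar\Omega\times[0,T))\cap C^{2,1}(\bar\Omega\times(0,T))$ solve
\[
u_t=\nabla\cdot(D(u)\nabla u)+\nabla\cdot F\ \text{ in }\Omega\times(0,T),\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega\times(0,T).
\]
If $u$ and $F$ belong to $L^\infty((0,T);L^q(\Omega))$ for every finite $q$, then $u$ is bounded in $\Omega\times(0,T)$.
\end{lemma}

\section{Local existence and basic estimates}\label{S3}

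The local theory is standard; compare \cite[Lemma 1.1]{TW12} and \cite{TW11}. Since the published versions have slightly different hypotheses, we recall the usual argument in the appendix.

\begin{lemma}\label{local}
There are $\Tm\in(0,\infty]$ and a unique classical solution
\[
u,v\in C^0(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm))
\]
of \eqref{sys}--\eqref{ic} that is positive in $\bar\Omega\times(0,\Tm)$, such that either $\Tm=\infty$ or $\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}$ is unbounded as $t\nearrow\Tm$.
\end{lemma}

We fix this solution. It satisfies
\begin{equation}\label{duh}
\io u(\cdot,t)=\io u_0,\qquad
v(\cdot,t)=e^{-t}e^{t\Delta}v_0+\int_0^te^{-s}e^{s\Delta}u(\cdot,t-s)\,ds .
\end{equation}
For $T\in(0,\Tm)$ and $q\ge1$ we introduce the finite quantities
\[
V(T):=\max\Big\{1,\max_{\bar\Omega\times[0,T]}v\Big\},\qquad N_q(T):=\max_{0\le t\le T}\|u(\cdot,t)\|_q .
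\]
The constants $C,c_1,c_2,A,K$ below never depend on $T$. The next lemma is well known \cite{Fujie}.

\begin{lemma}\label{low}
There is $\eta\in(0,1]$ such that $v\ge\eta$ in $\bar\Omega\times[0,\Tm)$.
\end{lemma}

\begin{proof}
For $t\le2$, \eqref{duh} gives $v\ge e^{-2}\min v_0$. For $t>2$, we keep only $s\in[1,2]$ in \eqref{duh}, and \eqref{h3} gives $v\ge ce^{-2}\io u_0$.
\end{proof}

\begin{lemma}\label{vbyu}
Let $\theta\in(\frac{n-2}n,1)$. For every sufficiently large $q$ there is $C>0$ such that
\[
V(T)\le C\big(1+N_q(T)^\theta\big)\qquad\text{for all }T\in(0,\Tm).
\]
\end{lemma}

\begin{proof}
Define $r$ by $\frac1r=1-\theta+\frac\theta q$. Since $1-\theta<\frac2n$, we have $r>\frac n2$ for large $q$. By \eqref{duh}, \eqref{h1} and H\"older's inequality,
\[
\|v(\cdot,t)\|_\infty\le\|v_0\|_\infty+C\|u_0\|_1^{1-\theta}N_q(T)^\theta\int_0^\infty e^{-s}\big(1+s^{-\frac n{2r}}\big)\,ds
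\qquad\text{for }t\le T,
\]
and the last integral is finite.
\end{proof}

\section[Lq boundedness of solutions]{$L^q$ boundedness of solutions}\label{S4}

Set
\[
z:=\chi\int_\eta^v s^{-k}\,ds\ \ge0,\qquad \kappa:=\frac{k}{\chi v^{1-k}}.
\]
By the chain rule, $\frac{\partial z}{\partial\nu}=0$ on $\partial\Omega$ and
\begin{equation}\label{zeq}
z_t=\Delta z+\kappa|\nabla z|^2+\chi v^{-k}(u-v).
\end{equation}
For a level $\ell\ge1$, to be chosen later, and with $A:=(1+a^{1-m})^2$, define
\[
\psi(s):=\int_\ell^s\frac{D(\sigma)}\sigma\,d\sigma,\qquad
f(s):=A\ell+\int_0^se^{\psi(\sigma)}\,d\sigma,\qquad
E(t):=\io f(u)e^{-z}.
\]
The function $f$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. Since $u>0$ for $t>0$, it follows that $E\in C^0([0,\Tm))\cap C^1((0,\Tm))$. The main computation of the paper is the following.

\begin{lemma}\label{energy}
For all $t\in(0,\Tm)$,
\begin{equation}\label{E'}
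\begin{aligned}
E'(t)\le{}&\io\bigg\{\Big(1+\frac1{4D(u)}\Big)\frac{uf'(u)}{D(u)}-(1+\kappa)f(u)\bigg\}e^{-z}|\nabla z|^2\\
&+\chi\io v^{-k}(v-u)f(u)e^{-z}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $P:=\psi(u)-z$. Then
\[
u_t=\nabla\cdot(u\nabla P),\qquad f'(u)e^{-z}=e^P,\qquad \nabla u=\frac u{D(u)}(\nabla P+\nabla z),
\]
and $\frac{\partial P}{\partial\nu}=0$ on $\partial\Omega$. We use \eqref{zeq} and integrate by parts once in each term:
\begin{align*}
E'&=\io e^Pu_t-\io f(u)e^{-z}z_t\\
&=-\io ue^P|\nabla P|^2+\io e^P\nabla u\cdot\nabla z-\io(1+\kappa)f(u)e^{-z}|\nabla z|^2+\chi\io v^{-k}(v-u)f(u)e^{-z}.
\end{align*}
By Young's inequality, the first two integrands add up to
\[
ue^P\Big(-|\nabla P|^2+\frac{\nabla P\cdot\nabla z}{D(u)}+\frac{|\nabla z|^2}{D(u)}\Big)
\le\frac{ue^P}{D(u)}\Big(\frac1{4D(u)}+1\Big)|\nabla z|^2 .\qedhere
\]
\end{proof}

To use \eqref{E'} we need three elementary properties of $f$.

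\begin{lemma}\label{weight}
Let $p:=\ell^{m-1}\ge1$. Then $f\le(A+1)\ell$ on $[0,\ell]$, and for all $s>0$,
\begin{gather}
\Big(\frac s\ell\Big)^p\le\frac p\ell f(s),\label{f1}\\
\Big(1+\frac1{4D(s)}\Big)\frac{sf'(s)}{D(s)}\le\Big(1+\frac2p\Big)f(s).\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
On $(0,\ell]$ we have $0<f'\le1$, and hence $\ell\le A\ell\le f\le(A+1)\ell$. This gives \eqref{f1} there. It also gives \eqref{f2}, whose left-hand side is at most $A\ell$ because $D\ge a^{m-1}$.

On $[\ell,\infty)$ we have $D\ge p$. Hence $f'(s)\ge(s/\ell)^p\ge(s/\ell)^{p-1}$, and \eqref{f1} follows by integrating from $\ell$. Moreover, $D'\ge0$ and $sf''=Df'$, so
\[
\Big(\frac{sf'}{D}\Big)'\le\frac{f'+sf''}{D}\le\Big(1+\frac1p\Big)f' .
\]
At $s=\ell$ we have $sf'/D\le\ell\le f(\ell)$. Therefore $sf'/D\le(1+\frac1p)f$ on $[\ell,\infty)$. This implies \eqref{f2}, since $(1+\frac1{4p})(1+\frac1p)\le1+\frac2p$.
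\end{proof}

We now choose the level. Recall $\beta\ge1$ from \eqref{beta}.

\begin{lemma}\label{ubyv}
For every $q\ge1$ there is $C>0$ such that
\[
N_q(T)\le C\,V(T)^\beta\qquad\text{for all }T\in(0,\Tm).
\]
\end{lemma}

\begin{proof}
Let $\gamma:=\beta(m-1)$. Then $\gamma>0$ and $\gamma\ge1-k$, so with $c_1:=\chi\eta^{1-k-\gamma}$ we have
\begin{equation}\label{c1}
\chi s^{1-k}\le c_1s^\gamma\qquad\text{for all }s\ge\eta .
\end{equation}
Fix $K\ge\max\{2,\|u_0\|_\infty\}$ such that $K^{m-1}\ge\max\{q,\frac{2c_1}k,\frac{c_1}\gamma\}$. Given $T$, write $V=V(T)$ and take
\[
\ell:=KV^\beta,\qquad\text{so that}\qquad p=\ell^{m-1}=K^{m-1}V^\gamma\ge q .
\]
By Lemma~\ref{low} and \eqref{c1}, in $\bar\Omega\times[0,T]$ we have
\begin{equation}\label{three}
1+v\le\ell,\qquad \kappa\ge\frac k{c_1V^\gamma}\ge\frac2p,\qquad 0\le z\le\frac{c_1V^\gamma}\gamma\le p .
\end{equation}

By \eqref{f2} and \eqref{three}, the first integral in \eqref{E'} is nonpositive. Since $\ell^{-k}\le v^{-k}$, we obtain on $(0,T)$
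\[
E'+\chi\ell^{-k}E\le\chi\io v^{-k}(1+v-u)f(u)e^{-z}\le\chi\io v^{-k}(\ell-u)f(u)e^{-z}.
\]
The last integrand is negative where $u>\ell$, and elsewhere it is at most $\eta^{-k}(A+1)\ell^2$. With $c_2:=(A+1)\eta^{-k}\ge1$, this gives
\[
E'+\chi\ell^{-k}E\le\chi c_2|\Omega|\ell^2 .
\]
Also $E(0)\le(A+1)|\Omega|\ell$, because $u_0\le\ell$. Hence $E\le c_2|\Omega|\ell^{k+2}$ on $[0,T]$.

Now \eqref{f1} and the bound $z\le p$ yield
\[
\frac1{|\Omega|}\io\Big(\frac u\ell\Big)^p\le\frac{p\,e^p}{|\Omega|\,\ell}\,E\le c_2\,p\,e^p\ell^{k+1}=c_2\,e^p\,p^{1+\frac{k+1}{m-1}} .
\]
We take $p$-th roots. Using $q\le p$ and $p^{1/p}\le e$, we find
\[
\Big(\frac1{|\Omega|}\io u^q\Big)^{1/q}\le\Big(\frac1{|\Omega|}\io u^p\Big)^{1/p}\le c_2\,e^{2+\frac{k+1}{m-1}}\,\ell\qquad\text{on }[0,T].
\]
Since $\ell=KV^\beta$, this proves the lemma.
\end{proof}

\begin{lemma}\label{Lq}
If \eqref{cond} holds, then $v$ is bounded in $\Omega\times(0,\Tm)$, and $u\in L^\infty((0,\Tm);L^q(\Omega))$ for every finite $q$.
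\end{lemma}

\begin{proof}
By \eqref{cond} we have $\frac{n-2}n<\frac1\beta\le1$. Fix $\theta\in(\frac{n-2}n,\frac1\beta)$ and one $q$ that is admissible in Lemma~\ref{vbyu}. Lemmas~\ref{vbyu} and~\ref{ubyv} give
\[
V(T)\le C\big(1+V(T)^{\beta\theta}\big)\qquad\text{for all }T\in(0,\Tm).
\]
Since $V(T)$ is finite and $\beta\theta<1$, it follows that $V(T)$ is bounded independently of $T$. Lemma~\ref{ubyv} then bounds $N_q(T)$ for every $q$.
\end{proof}

\section{Proof of the main result}\label{S5}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{Lq}, $v$ is bounded and $u$ is bounded in $L^{n+1}(\Omega)$. Applying \eqref{h2} with $r=n+1$ to \eqref{duh}, we see that $\nabla v$ is bounded in $\Omega\times(0,\Tm)$. By Lemmas~\ref{low} and~\ref{Lq}, the field $F:=-\chi uv^{-k}\nabla v$ therefore belongs to $L^\infty((0,\Tm);L^q(\Omega))$ for every finite $q$. Lemma~\ref{moser} shows that $u$ is bounded in $\Omega\times(0,\Tm)$. Thus $\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}$ is bounded on $(0,\Tm)$, and Lemma~\ref{local} gives $\Tm=\infty$.
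\end{proof}

\section*{Appendix: the standard proof of Lemma~\ref{local}}

\emph{Existence.} For $T\le1$ let $S$ be the set of all $\bar u\in C^0(\bar\Omega\times[0,T])$ with $0\le\bar u\le\|u_0\|_\infty+1$. Given $\bar u\in S$, define $v$ by the second formula in \eqref{duh}, with $\bar u$ in place of $u$. Then $v\ge e^{-1}\min v_0$, and by \eqref{h2} the field $b:=\chi v^{-k}\nabla v$ is bounded uniformly in $\bar u$. Let $u\ge0$ be the weak solution of the linear, uniformly parabolic no-flux problem
\[
u_t=\nabla\cdot(D(\bar u)\nabla u-ub),\qquad u(\cdot,0)=u_0 .
\]
By the De Giorgi--Nash--Moser estimates \cite{LSU,Lieb}, these solutions are equicontinuous on $\bar\Omega\times[0,T]$, are H\"older continuous for $t>0$, and satisfy $u\le\|u_0\|_\infty+CT^\alpha$. Here $C,\alpha>0$ depend on the data only through upper bounds for $\|u_0\|_\infty$, $\|v_0\|_{W^{1,\infty}(\Omega)}$ and $1/\min v_0$.

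For small $T$, the map $\bar u\mapsto u$ is therefore a compact self-map of $S$. It is continuous by uniqueness for the linear problem, so Schauder's theorem gives a fixed point. Parabolic Schauder estimates \cite{LSU,Lieb} make the resulting pair classical for $t>0$. The strong maximum principle and Hopf's lemma give $u>0$ for $t>0$. Since $v\ge e^{-t}\min v_0$, the stated dependence of $T$ on the data yields the extensibility criterion.

\emph{Uniqueness.} Let $(u_i,v_i)$, $i=1,2$, be solutions on $[0,T]$. By \eqref{duh} and \eqref{h2}, the functions $u_i$, $v_i$, $1/v_i$ and $\nabla v_i$ are bounded. Put $U=u_1-u_2$ and $W=v_1-v_2$. As $\io U=0$, there is $\zeta$ with $-\Delta\zeta=U$, $\frac{\partial\zeta}{\partial\nu}=0$ and $\io\zeta=0$. Testing the equations for $U$ and $W$ with $\zeta$ and $W$, respectively, gives
\[
\frac12\frac d{dt}\big(\|\nabla\zeta\|_2^2+\|W\|_2^2\big)+a^{m-1}\|U\|_2^2+\|W\|_{W^{1,2}(\Omega)}^2
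\le C\big(\|U\|_2+\|W\|_{W^{1,2}(\Omega)}\big)\|\nabla\zeta\|_2 .
\]
Young's and Gronwall's inequalities show that $U=W=0$. \qed

\end{document}
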